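\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\IV}{\mathcal{IV}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{A Short Proof of Constant Relaxation Time for the Swendsen-Wang Dynamics in the Tree Uniqueness Region}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Swendsen-Wang dynamics samples the ferromagnetic Ising model by recoloring whole clusters of vertices at once. Blanca, Chen and Vigoda (2018) proved that its relaxation time is $\Theta(1)$ on every graph of maximum degree $d$ when the inverse temperature is below the tree uniqueness threshold $\beta_c(d)$.

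We give a short, self-contained proof of their theorem. It rests on one inequality for the Gibbs distribution: the covariance of an increasing function with the magnetization is at most a constant times its total influence. It follows that a monotone variant of the dynamics contracts this covariance at every step. The proof uses no censoring, spectral independence or entropy factorization, and no earlier bound for any Markov chain. It also gives the other three main results of Blanca, Chen and Vigoda, and the Mossel-Sly bound for the zero-field Glauber dynamics.
\end{abstract}

\section{Introduction}

Markov chains are the usual means of sampling from a spin system, and the ferromagnetic Ising model is the basic test case for their analysis. Given a graph $G=(V,E)$ on $n$ vertices and an inverse temperature $\beta>0$, the Gibbs distribution of the model is
\[
\mu(\sigma)\propto \exp\Big(\beta\sum_{uv\in E}\sigma_u\sigma_v\Big),\qquad \sigma\in\Omega=\{-1,+1\}^V .
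\]
The \emph{tree uniqueness region} for degree $d\ge3$ is the range $\beta<\beta_c(d)$ in which
\begin{equation}\label{eq:uniq}
(d-1)\tanh\beta<1 .
\end{equation}
Mossel and Sly \cite{MS} showed that in this region the single-site Glauber dynamics mixes in $O(n\log n)$ steps on all graphs of maximum degree $d$. Here and below, implicit constants depend only on $\beta$ and $d$.

The Swendsen-Wang (SW) dynamics \cite{SW} can change every spin in a single step. With $p=1-\e^{-2\beta}$, it moves from $\sigma\in\Omega$ as follows.
\begin{enumerate}
\item Let $E(\sigma)$ be the set of edges whose endpoints have equal spins.
\item Form $F\subseteq E(\sigma)$ by retaining each of these edges independently with probability $p$.
\item Give each connected component of $(V,F)$ an independent uniform spin.
\end{enumerate}
Guo and Jerrum \cite{GJ} proved that this chain mixes in polynomial time for all $G$ and $\beta$. Under \eqref{eq:uniq}, Ullrich's comparison with the Glauber dynamics \cite{Ullrich} bounds its relaxation time (inverse spectral gap) by $O(n)$. The correct order was found by Blanca, Chen and Vigoda, and our purpose is to give a simpler proof of their theorem.

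\begin{thm}[\cite{BCV}]\label{thm:sw}
Fix $d\ge 3$ and $\beta<\beta_c(d)$. On every graph of maximum degree at most $d$, the SW dynamics has relaxation time $\Theta(1)$.
\end{thm}

\noindent
We know of three earlier routes to Theorem~\ref{thm:sw}. The original proof extends the censoring inequality of Peres and Winkler \cite{PW} to non-local monotone chains, constructs censored versions of a variant of the SW dynamics, and runs the space-time recursion of \cite{MS}, from which it also imports a spatial mixing estimate. Blanca et al.\ \cite{BCCPSV} pass from spectral independence to block factorization of entropy, and from there to the SW dynamics; see also \cite{BZ}. Most recently, Blanca, Gheissari, Park and Zhang \cite{BGPZ} improved Ullrich's comparison by a factor of order $n$. This reduces Theorem~\ref{thm:sw} to an optimal bound for the Glauber dynamics, which must then be proved separately. The last two routes also give $O(\log n)$ mixing of the SW dynamics itself, which is not part of Theorem~\ref{thm:sw} and which we do not prove.

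Like \cite{BCV}, we work with the \emph{Isolated-vertex dynamics} of \cite{BCSV}, in which step 3 is applied only to components with one vertex. What changes is its analysis. Let $P$ be its transition matrix, let $M=\sum_v\sigma_v$ be the magnetization, and let $\Inf_v(f)$ be the mean of the discrete derivative of $f$ at $v$. We show that every increasing $f:\Omega\to\R$ satisfies
\begin{equation}\label{eq:plan}
\Cov(f,M)\;\le\; C\sum_{v\in V}\Inf_v(f)\;\le\; C\e^{2\beta d}\big(\Cov(f,M)-\Cov(Pf,M)\big).
\end{equation}
The first inequality involves no dynamics. The second holds because each vertex is isolated with probability at least $\e^{-2\beta d}$. So one step shrinks $\Cov(f,M)$ by a constant factor, and we can iterate because $Pf$ is again increasing. The chain is never restricted to a subset of $V$, which is why censoring and local mixing times are not needed. We obtain the following result, from which Theorem~\ref{thm:sw} follows by Jensen's inequality.

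\begin{thm}[\cite{BCV}]\label{thm:iv}
In the setting of Theorem~\ref{thm:sw}, the Isolated-vertex dynamics has mixing time $O(\log n)$ and relaxation time $\Theta(1)$.
\end{thm}

\noindent
The two remaining main results of \cite{BCV} follow in the same way. The chains are defined in Sections~\ref{sec:block} and~\ref{sec:msw}. For singleton blocks, Theorem~\ref{thm:block} is the bound of \cite{MS} quoted above.

\begin{thm}[\cite{BCV}]\label{thm:block}
In the setting of Theorem~\ref{thm:sw}, the heat-bath block dynamics for any $r$ blocks that cover $V$ has mixing time $O(r\log n)$ and relaxation time $O(r)$.
\end{thm}

\begin{thm}[\cite{BCV}]\label{thm:msw}
In the setting of Theorem~\ref{thm:sw}, the Monotone SW dynamics has mixing time $O(\log n)$ and relaxation time $\Theta(1)$.
\end{thm}

\noindent
Our contribution is the argument through \eqref{eq:plan}. Several of its ingredients are known, and we include their proofs. The comparison of the two chains (Lemma~\ref{lem:compare}) is from \cite{BCSV}, and the monotone couplings are those of \cite{BCV}. The bound by a sum over paths (Lemma~\ref{lem:paths}) is essentially the estimate that \cite{MS} derive from \cite{Weitz} and \cite{BKMP}; our induction is Weitz's telescoping without the tree, in the style of the recursive coupling of \cite{GMP}. Separating a ball from its exterior and absorbing the exterior term is a static version of the recursions in \cite{MO,MS}. Comparing a function with a linear one inside the FKG inequality is a device of Newman \cite{Newman}. The fact that a monotone reversible chain started from the top state has an increasing density also underlies \cite{PW}.

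Since $\Cov(f,M)$ is the derivative of $\Exp f$ with respect to a uniform external field, the first inequality in \eqref{eq:plan} is an approximate Russo formula. Its reverse holds, up to a constant, at every temperature; see \cite{GG,KLMM} for the distinction between covariances and influences. A Russo formula for a restricted class of events in the planar Ising model appears in \cite{HTZ}.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:iv} derives Theorems~\ref{thm:sw} and~\ref{thm:iv} from two general statements, which are proved in Sections~\ref{sec:general} and~\ref{sec:cov}. Sections~\ref{sec:block} and~\ref{sec:msw} are needed only for Theorems~\ref{thm:block} and~\ref{thm:msw}.

\section{Background}\label{sec:background}

Unless indicated otherwise, $\sigma$ has law $\mu$ in expectations and covariances. We write $\sigma_A$ for the restriction of $\sigma$ to $A\subseteq V$, and $\sigma^{A,\pm}$ for $\sigma$ with all spins in $A$ set to $\pm1$.

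\medskip\noindent
\textbf{Ising model with a field.}\ \ For a graph $H$ and $h\in\R^{V(H)}$, let
\[
\mu_{H,h}(\sigma)\propto\exp\Big(\beta\sum_{uv\in E(H)}\sigma_u\sigma_v+\sum_{v\in V(H)}h_v\sigma_v\Big).
\]
Conditioning on some of the spins leaves a measure of this form on the subgraph induced by the other vertices.

\medskip\noindent
\textbf{Increasing functions and influences.}\ \ Order $\Omega$ coordinatewise. For $f:\Omega\to\R$ put
\[
\nabla_v f(\sigma)=\tfrac12\big(f(\sigma^{v,+})-f(\sigma^{v,-})\big),\qquad \Inf_v(f)=\Exp[\nabla_v f].
\]
The function $f$ is \emph{increasing} if $\nabla_vf\ge0$ for all $v$. The only result we quote is the \emph{FKG inequality} \cite{FKG}: under any $\mu_{H,h}$, two increasing functions have nonnegative covariance.

\medskip\noindent
\textbf{Mixing and relaxation times.}\ \ Let $P$ be a transition matrix on $\Omega$, reversible with respect to $\mu$. The mixing time $\Tmix(P)$ is the least $t$ such that $\|P^t(\sigma,\cdot)-\mu\|_{\textsc{tv}}\le1/4$ for all $\sigma$. The relaxation time is $\Trel(P)=1/(1-\lambda^*)$, where $\lambda^*$ is the largest absolute value of an eigenvalue of $P$ on the functions of mean zero. Since $\Trel(P)\ge1$, only upper bounds need proof. The Dirichlet form of $P$ is $\Dir_P(f,g)=\Exp[(f-Pf)\,g]$.

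\medskip\noindent
\textbf{Monotonicity.}\ \ We call $P$ \emph{monotone} if there is a random order-preserving map $\Phi:\Omega\to\Omega$ such that $\Phi(\sigma)$ has law $P(\sigma,\cdot)$ for each $\sigma$. In that case $Pf$, being an average of the functions $f\circ\Phi$, is increasing whenever $f$ is.

\medskip\noindent
\textbf{Resampling chains.}\ \ Let $Y$ be a random variable defined jointly with $\sigma\sim\mu$. Denote by $P_Y$ the chain that draws $Y$ given the current configuration and then draws a new configuration given $Y$. In stationarity the two configurations are i.i.d.\ given $Y$, so
\begin{equation}\label{eq:resample}
\Exp[g\,P_Yf]=\Exp\big[\Exp[f\mid Y]\,\Exp[g\mid Y]\big],
\qquad
\Dir_{P_Y}(f,g)=\Exp\big[\Cov(f,g\mid Y)\big].
\end{equation}
In particular, $P_Y$ is reversible with respect to $\mu$ and its eigenvalues are nonnegative.

\section{Isolated-vertex dynamics}\label{sec:iv}

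From now on $G$ has maximum degree at most $d$ and \eqref{eq:uniq} holds. The Isolated-vertex dynamics generates $F$ by steps 1 and 2 of the SW dynamics, gives each isolated vertex of $(V,F)$ an independent uniform spin, and changes nothing else. Let $\IV$ and $\SW$ be the transition matrices of the two chains. We need three facts, proved at the end of this section.

\begin{lemma}\label{lem:compare}
Both chains are reversible with respect to $\mu$, and $\Trel(\SW)\le\Trel(\IV)$.
\end{lemma}

\begin{lemma}\label{lem:mono}
$\IV$ is monotone.
\end{lemma}

\begin{lemma}\label{lem:dirichlet}
$\Dir_{\IV}(f,\sigma_v)\ge \e^{-2\beta d}\Inf_v(f)$ for all increasing $f$ and all $v\in V$.
\end{lemma}

\noindent
The assumption \eqref{eq:uniq} enters only through the following property of $\mu$.

\begin{thm}\label{thm:cov}
There is a constant $C=C(\beta,d)\ge1$ such that every increasing $f:\Omega\to\R$ satisfies
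\[
\Cov(f,M)\le C\sum_{v\in V}\Inf_v(f).
\]
\end{thm}

\noindent
It yields a mixing criterion for monotone chains, with the same constant $C$.

\begin{thm}\label{thm:general}
Let $P$ be monotone and reversible with respect to $\mu$, and let $0<\alpha\le1$. Suppose that
\begin{equation}\label{eq:criterion}
\Dir_P(f,\sigma_v)\ge\alpha\Inf_v(f)\qquad\text{for all increasing $f$ and all $v\in V$.}
\end{equation}
Then $\Trel(P)\le C/\alpha$ and $\Tmix(P)\le\lceil (C/\alpha)\ln(4n)\rceil$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:sw} and~\ref{thm:iv}]
By the three lemmas, Theorem~\ref{thm:general} applies to $\IV$ with $\alpha=\e^{-2\beta d}$. Hence $\Tmix(\IV)=O(\log n)$ and $1\le\Trel(\SW)\le\Trel(\IV)\le C\e^{2\beta d}$.
\end{proof}

\subsection{Monotonicity of the Isolated-vertex dynamics}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Let $\omega\subseteq E$ contain each edge independently with probability $p$, and let $s\in\Omega$ be uniform and independent of $\omega$. Define $\Phi(\sigma)$ by taking $F=\omega\cap E(\sigma)$ and giving each isolated vertex $v$ the spin $s_v$. A vertex $v$ is isolated exactly when all its neighbors in $(V,\omega)$ have spin $-\sigma_v$. Therefore, with $\min\emptyset=+1$ and $\max\emptyset=-1$,
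\[
\Phi(\sigma)_v=
\begin{cases}
\max\big\{\sigma_v,\ \min_{u:\,uv\in\omega}\sigma_u\big\}&\text{if } s_v=+1,\\[2pt]
\min\big\{\sigma_v,\ \max_{u:\,uv\in\omega}\sigma_u\big\}&\text{if } s_v=-1.
\end{cases}
\]
Both expressions are increasing in $\sigma$.
\end{proof}

\subsection{Dirichlet form of the Isolated-vertex dynamics}\label{sec:dirichlet}

Draw $\sigma\sim\mu$ and generate $F$ by steps 1 and 2. Since $\mu(\sigma)\propto(1-p)^{|E\setminus E(\sigma)|}$, the pair $(\sigma,F)$ has probability proportional to $p^{|F|}(1-p)^{|E\setminus F|}\Ind\{F\subseteq E(\sigma)\}$; this is the Edwards-Sokal coupling \cite{ES}. Given $F$, the components of $(V,F)$ thus carry independent uniform spins. Consequently
\[
\SW=P_F\quad\text{and}\quad\IV=P_Y,\qquad\text{where } Y=(F,\ \text{the spins of the non-isolated vertices}).
\]

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Reversibility follows from \eqref{eq:resample}. As $F$ is a function of $Y$, Jensen's inequality gives
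\[
0\le\Exp[f\,\SW f]=\Exp\big[\Exp[f\mid F]^2\big]\le\Exp\big[\Exp[f\mid Y]^2\big]=\Exp[f\,\IV f].
\]
Now maximize over all $f$ with mean $0$ and variance $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dirichlet}]
Condition on $Y$. If $v$ is not isolated, then $\sigma_v$ is determined and $\Cov(f,\sigma_v\mid Y)=0$. If $v$ is isolated, then $\sigma_v$ is uniform and independent of the other spins, so $\Cov(f,\sigma_v\mid Y)=\Exp[\nabla_vf\mid Y]$. By \eqref{eq:resample},
\begin{equation}\label{eq:isolated}
\Dir_{\IV}(f,\sigma_v)=\Exp\big[\Ind\{v\text{ is isolated}\}\,\nabla_vf(\sigma)\big]\ge\e^{-2\beta d}\Inf_v(f),
\end{equation}
because $\nabla_vf\ge0$ and $\Pr[v\text{ is isolated}\mid\sigma]\ge(1-p)^d=\e^{-2\beta d}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\gamma=\alpha/C\in(0,1]$. For increasing $f$, summing \eqref{eq:criterion} over $v$ and applying Theorem~\ref{thm:cov} gives
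\[
\Cov(f,M)-\Cov(Pf,M)=\Dir_P(f,M)\ge\gamma\Cov(f,M).
\]
Since $P$ preserves increasing functions, it follows that
\begin{equation}\label{eq:contract}
\Cov(P^tf,M)\le(1-\gamma)^t\Cov(f,M)\qquad\text{for all }t\ge0 .
\end{equation}

Run copies $X_t^\sigma$ of the chain from all $\sigma\in\Omega$, using the same order-preserving maps. Every copy stays between the copies $X_t^-$ and $X_t^+$ started from the all-minus and all-plus states $\ominus$ and $\oplus$. The function
\[
f_0=\frac{\Ind_{\oplus}}{\mu(\oplus)}-\frac{\Ind_{\ominus}}{\mu(\ominus)}
\]
is increasing and has mean zero. By reversibility, every $\psi:\Omega\to\R$ satisfies
\begin{equation}\label{eq:dual}
\Cov(P^tf_0,\psi)=\Exp[f_0\,P^t\psi]=\Exp\big[\psi(X_t^+)-\psi(X_t^-)\big].
\end{equation}
For $\psi=M$, the right side is at least $2\Pr[X_t^+\ne X_t^-]$, and it equals $2n$ at $t=0$. So \eqref{eq:contract} yields
\begin{equation}\label{eq:couple}
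\Pr[X_t^\sigma\ne X_t^\tau]\le\Pr[X_t^+\ne X_t^-]\le n(1-\gamma)^t\qquad\text{for all }\sigma,\tau\in\Omega .
\end{equation}

Both conclusions now follow in the standard way. Averaging over $\tau\sim\mu$ gives $\|P^t(\sigma,\cdot)-\mu\|_{\textsc{tv}}\le n\e^{-\gamma t}$, which bounds the mixing time. Next let $P\varphi=\lambda\varphi$ with $\varphi$ nonconstant, scaled so that its maximum $\varphi(\sigma)$ and its minimum $\varphi(\tau)$ differ by $1$. By \eqref{eq:couple},
\[
|\lambda|^t=\big|\Exp[\varphi(X_t^\sigma)-\varphi(X_t^\tau)]\big|\le n(1-\gamma)^t .
\]
Taking $t$-th roots and letting $t\to\infty$ gives $|\lambda|\le1-\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cov}}\label{sec:cov}

Let $\theta=\tanh\beta$. For vertices $u,v$ of a graph $H$, let $W_H(u,v)=\sum_\pi\theta^{|\pi|}$, where $\pi$ ranges over the self-avoiding paths from $u$ to $v$ in $H$ and $|\pi|$ is the number of edges of $\pi$. In particular $W_H(v,v)=1$.

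\begin{lemma}\label{lem:paths}
Under any $\mu_{H,h}$, and for all $u,v\in V(H)$,
\[
\big|\,\Exp[\sigma_v\mid\sigma_u=+1]-\Exp[\sigma_v\mid\sigma_u=-1]\,\big|\le 2W_H(u,v).
\]
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. The case $u=v$ is trivial, so let $u\ne v$. Conditioning on $\sigma_u=\pm1$ gives the model on $H-u$ in which each neighbor $w$ of $u$ has field $h_w\pm\beta$. Pass from one of these models to the other by raising the fields at the neighbors one at a time.

Raising the field at $w$ does not affect the conditional law given $\sigma_w$. Thus $\Exp[\sigma_v\mid\sigma_w]=a+b\sigma_w$ with the same $a,b$ before and after this step, and $|b|\le W_{H-u}(w,v)$ by induction. The mean of $\sigma_w$ moves from $\tanh(x-\beta)$ to $\tanh(x+\beta)$ for some $x\in\R$, an increase of
\[
\frac{2\sinh2\beta}{\cosh2x+\cosh2\beta}\le\frac{2\sinh 2\beta}{1+\cosh2\beta}=2\theta .
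\]
So the mean of $\sigma_v$ changes in total by at most $2\theta\sum_{w\sim u}W_{H-u}(w,v)=2W_H(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
At most $d(d-1)^{k-1}$ self-avoiding paths of length $k\ge1$ start at any vertex. By \eqref{eq:uniq} we can therefore fix an integer $R=R(\beta,d)\ge 0$ such that
\begin{equation}\label{eq:tail}
\sum_{v:\,\dist(u,v)>R}W_G(u,v)\le\sum_{k>R}d(d-1)^{k-1}\theta^k\le\frac12\qquad\text{for all }u\in V.
\end{equation}
A ball of radius $R$ has at most $N=d^{R+1}$ vertices. Fix $v\in V$, let $B$ be the ball of radius $R$ around $v$, and let $g=\Exp[\sigma_v\mid\sigma_{V\setminus B}]$. Then
\begin{equation}\label{eq:split}
\Cov(f,\sigma_v)=\Cov(f,g)+\Exp[f\cdot(\sigma_v-g)] .
\end{equation}

\emph{The first term.} For $u\in B$ we have $\nabla_ug=0$. For $u\notin B$, fix the spins outside $B\cup\{u\}$ and apply Lemma~\ref{lem:paths} to the subgraph $H$ induced by $B\cup\{u\}$. This gives $\nabla_ug\le W_H(u,v)\le W_G(u,v)$. Hence the function $\sum_{u\notin B}W_G(u,v)\,\sigma_u-g$ is increasing, and by the FKG inequality
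\begin{equation}\label{eq:far}
\Cov(f,g)\le\sum_{u\notin B}W_G(u,v)\Cov(f,\sigma_u).
\end{equation}

\emph{The second term.} The function $f(\sigma^{B,-})$ depends only on $\sigma_{V\setminus B}$, so it is orthogonal to $\sigma_v-g$. Also $f(\sigma)\ge f(\sigma^{B,-})$ and $\sigma_v-g\le2$. Therefore
\[
\Exp[f\cdot(\sigma_v-g)]\le2\,\Exp\big[f(\sigma)-f(\sigma^{B,-})\big]\le4\sum_{u\in B}\Exp\big[\nabla_uf(\sigma^{A_u,-})\big].
\]
In the last step we lowered the spins of $B$ one at a time in a fixed order, and $A_u\subseteq B$ is the set of vertices that precede $u$. The map $\sigma\mapsto\sigma^{A_u,-}$ is at most $2^N$-to-one, and $\mu(\sigma)\le\e^{2\beta dN}\mu(\sigma^{A_u,-})$. Since $\nabla_uf\ge0$, we obtain
\begin{equation}\label{eq:near}
\Exp[f\cdot(\sigma_v-g)]\le L\sum_{u\in B}\Inf_u(f),\qquad\text{where } L=4\,(2\e^{2\beta d})^N .
\end{equation}

Insert \eqref{eq:far} and \eqref{eq:near} into \eqref{eq:split} and sum over $v$. Each $u$ lies in at most $N$ of the balls, and $\Cov(f,\sigma_u)\ge0$ by the FKG inequality. So \eqref{eq:tail} gives
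\[
\Cov(f,M)\le\frac12\Cov(f,M)+NL\sum_{u\in V}\Inf_u(f),
\]
which is the theorem with $C=2NL$.
\end{proof}

\noindent
Even the FKG inequality can be avoided in the proof of Theorem~\ref{thm:sw}. It was used only to say that $\Cov(f,\psi)\ge0$ for increasing $\psi$. Section~\ref{sec:general} needs Theorem~\ref{thm:cov} only for $f=P^tf_0$, and for these functions the inequality is immediate from \eqref{eq:dual}.

\section{Block dynamics}\label{sec:block}

Let $B_1,\dots,B_r\subseteq V$ cover $V$. The heat-bath block dynamics chooses $i\in\{1,\dots,r\}$ uniformly and resamples the spins of $B_i$ from $\mu$ given all other spins. It is the chain $P_Y$ for $Y=(i,\sigma_{V\setminus B_i})$.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
If $f$ is increasing, then so is $\Exp[f\mid\sigma_A]$ for every $A\subseteq V$. Indeed, for $u\in A$ the FKG inequality gives $\Cov(f,\sigma_u\mid\sigma_{A\setminus u})\ge0$. In particular, the conditional probability that a spin is $+1$ increases with the spins conditioned on. Monotonicity follows as usual: all copies choose the same block and resample its vertices in a fixed order, setting a spin to $+1$ when a shared uniform variable falls below its conditional probability given the spins outside the block and those already resampled.

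Now let $f$ be increasing and choose a block $B\ni v$. In \eqref{eq:resample} every block makes a nonnegative contribution to $\Dir_{P_Y}(f,\sigma_v)$, by the FKG inequality. Hence
\[
r\,\Dir_{P_Y}(f,\sigma_v)\ge\Exp\big[\Cov(f,\sigma_v\mid\sigma_{V\setminus B})\big]
\ge\Exp\big[\Cov(f,\sigma_v\mid\sigma_{V\setminus v})\big]
=\Exp\big[\Var(\sigma_v\mid\sigma_{V\setminus v})\,\nabla_vf\big].
\]
The second inequality uses the law of total covariance and the FKG inequality, given $\sigma_{V\setminus B}$, for the increasing functions $\Exp[f\mid\sigma_{V\setminus v}]$ and $\Exp[\sigma_v\mid\sigma_{V\setminus v}]$. The conditional variance is at least $\cosh^{-2}(\beta d)\ge\e^{-2\beta d}$, so Theorem~\ref{thm:general} applies with $\alpha=\e^{-2\beta d}/r$.
\end{proof}

\section{Monotone SW dynamics}\label{sec:msw}

The Monotone SW dynamics of \cite{BCV} generates $F$ as before, marks each component $K$ of $(V,F)$ independently with probability $2^{1-|K|}$, and gives independent uniform spins to the marked components only. Given $F$, the marks are independent of $\sigma$. By Section~\ref{sec:dirichlet} the chain is therefore $P_Y$, where $Y$ consists of $F$, the marks, and the spins of the unmarked components.

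\begin{proof}[Proof of Theorem~\ref{thm:msw}]
Take $\omega$, $s$ and $F=\omega\cap E(\sigma)$ as in the proof of Lemma~\ref{lem:mono}. A step $\Phi$ of the chain is obtained by copying $s$ onto each component on which $s$ is constant. Suppose $s_v=+1$. Then $\Phi(\sigma)_v=-1$ exactly when $(V,\omega)$ contains a path from $v$ to some $u$ with $s_u=-1$, all of whose vertices have spin $-1$ in $\sigma$. Raising spins cannot create such a path, so $\Phi(\sigma)_v$ is increasing in $\sigma$. The case $s_v=-1$ is symmetric, and so the chain is monotone.

Let $f$ be increasing and let $K$ be the component of $v$. The covariance $\Cov(f,\sigma_v\mid Y)$ is zero if $K$ is unmarked, and equals $\frac12\Exp[f(\sigma^{K,+})-f(\sigma^{K,-})\mid Y]\ge0$ if $K$ is marked. Singletons are always marked, so keeping only the event $K=\{v\}$ gives the same lower bound as in \eqref{eq:isolated}. Theorem~\ref{thm:general} applies with $\alpha=\e^{-2\beta d}$.
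\end{proof}

\end{document}
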